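\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{T}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Cr}{Colreg}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mullineux Transpose as a Generalized Regularization]{Classification of the Partitions Whose Mullineux Transpose Is a Generalized Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yue showed that the Mullineux transpose of a partition equals its $(a,b)$-column regularization if sliding its boxes down the ladders produces a partition and all its hooks of length divisible by $b$ are shallow. We remove both hypotheses and determine all partitions for which the two maps agree, for every $b$ and every rational $a$. More generally, we determine all partitions whose Mullineux transpose can be reached by moving boxes along $(a,b)$-ladders in any way. They are built from a $b$-core, a cylindric partition and at most $b/2$ plane partitions. They may have hooks that are not shallow, and no condition on the arms and legs of their hooks of length divisible by $b$ characterizes them.
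\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The irreducible representations $\rho_\lambda$ of a symmetric group in characteristic $p$ are indexed by $p$-regular partitions, and the Mullineux involution is defined by $\rho_{\lambda^{\M_p}}=\rho_\lambda\otimes\operatorname{sgn}$. Its combinatorial description \cite{FK} makes sense for any integer $b\ge2$ in place of $p$, but it is recursive. It is therefore natural to ask when the \emph{Mullineux transpose} $\lambda\mapsto\lambda^{\M_b\Tr}$ agrees with a simpler operation on Young diagrams.

The classical candidate is column regularization, which slides boxes down ladders. Bessenrodt, Olsson and Xu \cite{BOX} found exactly when it agrees with the Mullineux transpose, and Fayers \cite{F1} extended their result to partitions that need not be $b$-regular. Dimakis and Yue \cite{DY} introduced the $(a,b)$-ladders, whose steps go $a$ rows down and $b-a$ columns to the left. For $a>1$, sliding all boxes down these ladders may fail to give a partition. When it does give one, $\lambda$ is called \emph{valid} and the result is written $\lambda^{\Cr_{a,b}}$. The main theorem of Wang and Yue \cite{WY} states that
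\begin{equation}\label{eq:main}
\lambda^{\M_b\Tr}=\lambda^{\Cr_{a,b}}
\end{equation}
whenever $\lambda$ is valid and every hook of length $tb$ is \emph{shallow}, that is, has leg at most $ta-1$.

Validity is a strong restriction: it fails even for some $b$-cores. Millan Berdasco \cite{MB} showed that the right-hand side of \eqref{eq:main} makes sense without it. Among the partitions having as many boxes as $\lambda$ in each ladder there is a least one in the dominance order, and we denote this partition by $\lambda^{\Cr_{a,b}}$. The definition also works for rational $a$, a ladder being a set of boxes $(i+ta,\,j-t(b-a))$ with $t,ta\in\Z$. Fayers \cite{F2} then proved that the Mullineux transpose is the composition of these maps over all rational slopes. His theorem gives \eqref{eq:main} at once if the other slopes do nothing, and this includes the case of Wang and Yue (Remark \ref{rem:WY}). It does not say which partitions have this property, nor whether the effects of the other slopes can cancel. Turek \cite{T} has computed the Mullineux map on a different family, defined by congruences on arm lengths.

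We solve \eqref{eq:main} completely. The solutions are produced from a pair $(\kappa,\kappa)$, where $\kappa$ is a $b$-core, by two explicit operations. \emph{Raising loops} adds a cylindric partition, to the northeast part of the first diagram and to the southwest part of the second. It is available only when $a$ is an integer. \emph{Filling a panel} writes a plane partition into a rectangle of the abacus, row by row, in opposite orders for the two diagrams. We call a pair \emph{standard} if it is obtained by raising loops and then filling panels, under the rules of Definitions \ref{def:basic} and \ref{def:panel}. These rules involve neither side of \eqref{eq:main}.

\begin{Theorem}\label{thm:main}
Let $b\ge2$ be an integer and let $a$ be a rational number with $0<a<b$.
\begin{enumerate}
\item A pair of partitions $(\lambda,\mu)$ is standard if and only if $\lambda$ is $b$-regular, $\mu=\lambda^{\M_b\Tr}$, and $\lambda$ and $\mu$ have the same number of boxes in every $(a,b)$-ladder.
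\item A $b$-regular partition $\lambda$ satisfies $\lambda^{\M_b\Tr}=\lambda^{\Cr_{a,b}}$ if and only if it is the first member of a standard pair and, for every $t\geq1$, it has no hook of length $tb$ and leg $ta$.
\end{enumerate}
\end{Theorem}

There is no validity, shallowness or coprimality hypothesis. Cancellation between slopes does occur, and the theorem shows that panels account for all of it. In particular, a solution of \eqref{eq:main} may have hooks that are not shallow, even when $a$ and $b$ are coprime integers (Example \ref{ex:panel}).

The proof rests on the theorems of Millan Berdasco and Fayers. We follow a solution through all the slopes, locate the outermost box that moves, and show by an integral inequality that it lies in a panel which can be emptied.

Section 2 sets up the notation and states the results that we quote. Section 3 defines standard pairs. Section 4 decomposes an arbitrary solution into panels and proves Theorem \ref{thm:main}. Section 5 shows that arms and legs cannot decide \eqref{eq:main}, and that integer slopes have far more solutions than the others.

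\section{Preliminaries}

Fix $b\ge2$. A \emph{box} is a pair $(i,j)$ of positive integers. Its \emph{content} is $j-i$, and its \emph{residue} is its content modulo $b$. Young diagrams are drawn in the English convention. From now on, \emph{hook} means a hook whose length is divisible by $b$. We write $tb$ for its length and $A$ for its arm, so that its leg is $tb-1-A$. A \emph{$b$-core} is a partition without hooks.

\subsection{Boundary Paths and Heights}
Given a partition $\nu$, call the integers $\nu_i-i+1$ $(i\ge1)$ \emph{beads} and all other integers \emph{gaps}. Put
\[
c(u)=\#\{\text{gaps}\le u\}=\max(u,0)+\#\{\text{boxes of $\nu$ of content $u$}\}.
\]
This identifies partitions with the functions $c:\Z\to\Z$ that have increments $0$ or $1$ and equal $\max(u,0)$ for large $|u|$. We view $c$ as a path with a \emph{vertex} at each integer. The \emph{edge} $u$ goes from the vertex $u-1$ to the vertex $u$, and is a bead or a gap. A \emph{runner} is a residue class of edges. ``Earlier'' and ``later'' refer to the order of $\Z$. Superscripts indicate the partition when necessary.

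Let $\Delta_t(u)=c(u+tb)-c(u)$. A hook of length $tb$ is the same as a gap $u$ together with a bead $u+tb$; we call these edges its \emph{ends}. Thus hooks are the places where $\Delta_t(u)=\Delta_t(u-1)-1$, and the arm is $A=\Delta_t(u)$.

For real $z\in(0,b)$, the \emph{$z$-height} of the vertex $u$ is $H_z(u)=c(u)-zu/b$, and that of the box $(i,j)$ is $j-z(j-i)/b$. A box of content $u$ lies in $\nu$ exactly when its $z$-height is at most $H_z(u)$. Note that
\[
H_z(u+tb)-H_z(u)=\Delta_t(u)-zt.
\]
The \emph{type} of an edge records its runner, the $z$-height at which it starts, and whether it is a bead or a gap. Recording a boundary path by such a multiset of edges is an idea of Loehr and Warrington \cite{LW}.

\begin{Lemma}\label{lem:edges}
Consider a family of edges on one runner, with finitely many below any given $z$-height. Its multiset of types is determined by its multisets of initial and final $z$-heights.
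\end{Lemma}

\begin{proof}
The number of gaps starting at $h$ is the number of edges starting in $h-\Z_{\ge0}$ minus the number ending in $h-z/b-\Z_{\ge0}$.
\end{proof}

\subsection{Ladders and Column Regularization}
For rational $z$, a \emph{$z$-ladder} is the set of boxes of a given residue and a given $z$-height. For $z=b-a$ these are the $(a,b)$-ladders. Write $\nu\sim_z\nu'$ if $\nu$ and $\nu'$ have equally many boxes in each $z$-ladder. In the ladder of residue $i$ and $z$-height $h$, the boxes missing from $\nu$ are those of content $u\equiv i$ with $H_z(u)\in h-\Z_{>0}$. Hence \emph{$\nu\sim_z\nu'$ if and only if their vertices have the same multiset of $z$-heights in each residue class.} In that case their edges have the same multiset of types, by Lemma \ref{lem:edges}.

\begin{Theorem}[\cite{MB}; see also {\cite[Section 2]{F2}}]\label{thm:MB}
For rational $z\in(0,b)$, each $\sim_z$-class contains exactly one partition having no hook with $A=zt$. It is the least element of the class in the dominance order.
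\end{Theorem}

In the notation of \cite{F2}, this is the statement for $(rb,rz)$-ladders, where $r$ is the denominator of $z$. For $z=b-a$, the least element in the class of $\lambda$ is $\lambda^{\Cr_{a,b}}$.

\subsection{Mullineux Transpose}

\begin{Definition}
For irrational $z$, a partition is \emph{$z$-admissible} if it has no hook with $A=\lfloor zt\rfloor$. A \emph{wall-crossing family} assigns a $z$-admissible partition $\nu^z$ to each irrational $z\in(0,b)$, in such a way that $\nu^z$ changes only at finitely many rational \emph{walls}, and the one-sided limits at each wall $z$ satisfy $\nu^{z-}\sim_z\nu^{z+}$.
\end{Definition}

\begin{Theorem}[Fayers {\cite[Theorem 3.1 and Section 4]{F2}}]\label{thm:F}
For every $b$-regular partition $\lambda$ there is a unique wall-crossing family with $\nu^{0+}=\lambda$, and it has $\nu^{b-}=\lambda^{\M_b\Tr}$.
\end{Theorem}

Uniqueness follows from Theorem \ref{thm:MB}, because $\nu^{z+}$ has no hook with $A=zt$. Fayers only considers walls in $[1,b-1]$. There are no others: all hooks of a $b$-regular partition have $A\ge t$, so for $0<z<1$ the $z$-admissible partitions are the $b$-regular ones, and dually for $b-1<z<b$.

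Admissibility says that $\Delta_t$ never crosses $zt$ downwards. So a wall-crossing family has the following properties for all $z\in(0,b)$, where $\nu^{z\pm}=\nu^z$ for irrational $z$.
\begin{itemize}
\item[(R)] Let $u<v$ be congruent modulo $b$. In $\nu^{z+}$, if $H_z(v)>H_z(u)$ then $H_z(v+1)>H_z(u+1)$. The same holds in $\nu^{z-}$ with $\ge$ in place of $>$.
\item[(U)] Along a residue class, the $z$-heights of $\nu^{z-}$ decrease strictly and then increase weakly. Those of $\nu^{z+}$ decrease weakly and then increase strictly.
\end{itemize}
Transposition exchanges beads with gaps and satisfies $H_{b-z}^{\nu^{\Tr}}(-u)=H_z^\nu(u)$. It takes wall-crossing families to wall-crossing families, reversing $z$. This is what we mean by \emph{symmetry} below.

The first assertion of the next lemma also follows from the algorithm of \cite{MB}.

\begin{Lemma}\label{lem:down}
Let $z$ be rational. In each $z$-ladder, the boxes of $\nu^{z-}\setminus\nu^{z+}$ have larger content than those of $\nu^{z+}\setminus\nu^{z-}$. If $z$ is an integer, then
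\[
\min\{u:\Delta_1^{\nu^{z-}}(u)\ge z\}\le\max\{u:\Delta_1^{\nu^{z+}}(u)\le z\}.
\]
\end{Lemma}

\begin{proof}
Let $r$ be the denominator of $z$ and put $B=rb$. For $N\ge1$ let
\[
P_N=\min\{u:\Delta_{rN}^{\nu^{z-}}(u)\ge zrN\},\qquad Q_N=\max\{u:\Delta_{rN}^{\nu^{z+}}(u)\le zrN\}.
\]
We prove $P_N\le Q_N$ by downward induction. For large $N$ both equal $N(rz-B)$, by (R). Suppose that $P_{N+1}\le Q_{N+1}$ but $v=Q_N<P_N$. In $\nu^{z+}$ we have $H_z(v)=H_z(v+NB)$ and $H_z(v+B)<H_z(v+(N+1)B)$. By (U), the $N$-th and $(N+1)$-st smallest $z$-heights on $v+B\Z$ are equal. Property (U) also gives $Q_{N+1}\le Q_N$, so $P_{N+1}\le v<P_N$. Hence in $\nu^{z-}$ exactly $N$ vertices of $v+B\Z$ are strictly lower than $v$. This contradicts $\nu^{z-}\sim_z\nu^{z+}$.

If a ladder has $N\ge1$ missing boxes, then by (U) their contents are $u^\pm,u^\pm+B,\dots,u^\pm+(N-1)B$ in $\nu^{z\pm}$. Comparing with the two neighbouring vertices gives $u^--B<P_N\le Q_N<u^+$. Hence $u^-\le u^+$, which is the first assertion.
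\end{proof}

\section{Loops and Panels}

From now on put $y=b-a$. \emph{Height}, \emph{ladder}, $H$ and $\sim$ refer to the slope $y$ unless another slope is named. A hook is \emph{shallow} if $A\ge yt$ and \emph{steep} if $A\le yt-1$. For integer $a$, shallow has the same meaning as in \cite{WY}, and steep here simply means not shallow. We call $(\lambda,\mu)$ a \emph{solution} if $\lambda$ is $b$-regular, $\mu=\lambda^{\M_b\Tr}$ and $\lambda\sim\mu$.

\subsection{Raising Loops}
Suppose that $y$ is an integer. A \emph{loop} is a $b$-periodic function $\ell$ on $\Z$ such that $\ell(u)+yu/b$ is integer-valued with increments $0$ (beads) or $1$ (gaps). An increasing chain of loops is the family of level lines of a cylindric partition in the sense of \cite{GK}.

For a $b$-core $\kappa$, the function $\Delta_1$ increases weakly from $0$ to $b$, so it equals $y$ on an interval $[P,Q]$. On $[P,Q+b]$ the function $H^\kappa$ coincides with a loop $\ell_0$.

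\begin{Definition}\label{def:basic}
Let $y\in\Z$, and let $\kappa,P,Q,\ell_0$ be as above. Choose $m\ge0$ with $mb\le Q+b-P$, and loops $\ell_1\le\dots\le\ell_m$ lying weakly above $\ell_0$, such that for $1\le j\le m$:
\begin{itemize}
\item[(L1)] if $u\le P$ is a gap of $\kappa$ and a bead of $\ell_j$, then $\ell_j(u)\ge H^\kappa(u)$;
\item[(L2)] if $u>Q+b$ is a bead of $\kappa$ and a gap of $\ell_j$, then $\ell_j(u)>H^\kappa(u)$.
\end{itemize}
To obtain $H^\lambda$ from $H^\kappa$, take in each residue class the values at the vertices $u\ge P$, replace the first $m$ of them by $\ell_1(u),\dots,\ell_m(u)$, and sort the values at these vertices into increasing order. To obtain $H^\mu$, take instead the vertices $u\le Q+b$, replace the last $m$ values, and sort into decreasing order. We call $(\lambda,\mu)$ a \emph{basic pair}.

If $y\notin\Z$, the basic pairs are the pairs $(\kappa,\kappa)$ with $\kappa$ a $b$-core.
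\end{Definition}

\begin{Example}
Let $b=3$, $a=2$ and $\kappa=(4,2)$, so that $P=Q=-4$. Taking $m=1$ and $\ell_1=\ell_0+1$ gives $\lambda=(4,2,2,1)$ and $\mu=(4,2,1,1,1)$. This $\lambda$ is not valid.
\end{Example}

\begin{Lemma}\label{lem:basic}
A basic pair is a solution, and its wall-crossing family has no wall other than $y$.
\end{Lemma}

\begin{proof}
This is clear for $(\kappa,\kappa)$, so let $y\in\Z$. Cut $H^\kappa$ into the pieces over $[P+jb,P+(j+1)b]$, $j\ge0$, view them as paths over $[P,P+b]$, and replace the first $m$ by the loops. Sorting these paths pointwise gives paths again. The multiset of final heights is that of initial heights with one copy of its minimum $\ell_0(P)$ removed. So the sorted pieces join up, and $\lambda$ is a partition. By symmetry so is $\mu$, and clearly $\lambda\sim\mu$.

Consider a hook of $\lambda$ with gap $u$ and bead $v$. If $u>P$, it is shallow because the heights were sorted. Let $u\le P$. Then $\kappa$ has no bead after $u$ on this runner. By Lemma \ref{lem:edges}, the edge $v$ has the type of a bead of some $\ell_j$, and the hook is shallow by (L1). By symmetry all hooks of $\mu$ are steep. Thus the family equal to $\lambda$ on $(0,y)$ and to $\mu$ on $(y,b)$ is a wall-crossing family, and Theorem \ref{thm:F} applies.
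\end{proof}

\subsection{Filling Panels}
Let $(\lambda,\mu)$ be a pair of partitions, and take integers $x\equiv x'\pmod b$ and $0\le d<b$. For $j\in\Z$, \emph{row $j$} of $\lambda$ is its path over $[x+jb,x+jb+d]$, and \emph{row $j$} of $\mu$ is its path over $[x'-jb,x'-jb+d]$. These are pieces of rows of the abacus, numbered in opposite directions. Their initial heights are
\[
h_j=H^\lambda(x+jb),\qquad h'_j=H^\mu(x'-jb).
\]
The vertices of a row are indexed by their \emph{offset} $s=0,\dots,d$. The \emph{word} of a row is the function $R$ for which $R(s)$ is the number of gaps among its first $s$ edges. Words are compared pointwise.

\begin{Definition}\label{def:panel}
For $k\ge2$, rows $0,\dots,k$ form a \emph{panel of level $k$} if
\[
h_0=h_k>h_j\quad\text{and}\quad h'_0=h'_k>h'_j\qquad(0<j<k).
\]
The panel is \emph{flat} if all these rows, in both partitions, have the same word $R_0$. To \emph{fill} a flat panel, choose words $R_0\le R_1\le\dots\le R_k$ with $R_k(d)=R_0(d)$, and write $R_j$ in row $j$ of both partitions. The filling is \emph{allowed} if:
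\begin{itemize}
\item[(F1)] all rows $j\in\{0,\dots,k\}$ with $h_j\ne h'_j$ receive the same word;
\item[(F2)] in the new $\lambda$, each hook with exactly one end in the panel has its gap there and is shallow; in the new $\mu$, each such hook has its bead there and is steep.
\end{itemize}
A pair is \emph{standard} if it is obtained from a basic pair by a finite sequence of allowed fillings of strictly increasing levels. We say that it is standard \emph{of level $k$} if the last filling has level $k$, and of level $0$ if there is no filling.
\end{Definition}

The words $R_j$ are nested lattice paths in a rectangle, so they encode a plane partition. A filling changes only vertices with offsets $0<s<d$. We call the residues of these vertices \emph{interior}.

\begin{Example}\label{ex:panel}
Let $b=7$, $a=4$ and $\kappa=(9,5,4,2^3,1^6)$. The data $x=-13$, $x'=8$, $d=2$ give a flat panel of level $3$ in $(\kappa,\kappa)$, with $h=h'=\frac17(39,25,25,39)$. Each row is a bead followed by a gap. Exchanging the bead and the gap in rows $1,2,3$ is an allowed filling, and gives
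\[
\lambda=(10,5,5,2^4,1^5),\qquad\mu=(9,5,5,2^4,1^6).
\]
The hooks of $\lambda$ have lengths $7,14,21$ and legs $5,9,11$. By Theorem \ref{thm:main}, $\lambda^{\M_7\Tr}=\lambda^{\Cr_{4,7}}=\mu$, although the first two hooks are not shallow.
\end{Example}

\section{Panel Decomposition and Proof of the Main Theorem}

For a solution $(\lambda,\mu)$ with wall-crossing family $(\nu^z)$, put $\alpha=\nu^{y-}$ and $\beta=\nu^{y+}$. Let $K_1(u)\le K_2(u)\le\cdots$ be the heights in the residue class of $u$, which are the same for $\alpha$ and $\beta$. When ranking the vertices of a class by height, we break ties by calling the earlier vertex lower in $\alpha$ and the later vertex lower in $\beta$. Define
\[
n(u)=\#\{t\ge1:H^\alpha(u+tb)<H^\alpha(u)\},\qquad n'(u)=\#\{t\ge1:H^\beta(u-tb)<H^\beta(u)\}.
\]
By (R), $n$ is weakly decreasing and $n'$ is weakly increasing. By (U), if $n(u)=r\ge1$, then the vertices of its class strictly below $u$ in $\alpha$ are $u+b,\dots,u+rb$, and $u$ is the $(r+1)$-st lowest. The symmetric statement holds for $n'$.

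A vertex \emph{moves} on an interval of slopes if its value of $c$ is not constant there; otherwise it is \emph{fixed}. Rows of $\nu^z$ are numbered as in $\lambda$ for $z<y$ and as in $\mu$ for $z>y$.

\begin{Lemma}\label{lem:top}
For each residue $i$, one of the following holds.
\begin{enumerate}
\item No vertex of residue $i$ moves on $(0,y)$ or on $(y,b)$. We then put $k(i)=0$.
\item There are an integer $k(i)\ge2$ and vertices $u_i,u'_i$ of residue $i$ with $n(u_i)=n'(u'_i)=k(i)-1$ such that the following holds. The vertex $u_i$ moves on $(0,y)$. Every vertex of residue $i$ that moves on $(0,y)$ is among the $k(i)$ lowest in $\alpha$, and its height never exceeds $K_{k(i)}(i)$ on that interval. The same is true of $u'_i$, $\beta$ and $(y,b)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:down}, crossing a wall $z$ moves boxes down $z$-ladders. If the content of a box drops by $tb$, its height changes by $(y-z)t$. So boxes rise at walls $z<y$.

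Suppose that some box of residue $i$ is added or removed at a wall $z<y$, and let $\theta$ be the greatest height of such a box. No box of residue $i$ and height $\theta$ is removed. Hence $\theta$ is the greatest height at which $\lambda$ and $\alpha$ have different numbers of boxes of residue $i$. The symmetric statement holds for $\mu$ and $\beta$. Since $\lambda\sim\mu$ and $\alpha\sim\beta$, there is movement in residue $i$ on both intervals or on neither, and $\theta$ is the same for both.

A moving vertex never has height above $\theta$. Let $u$ be the content of a box of height $\theta$ added at a wall $z<y$, so that $H^\alpha(u)=\theta$. This box leaves behind a vacancy of smaller height and larger content. Whenever the vacancy is filled at a later wall below $y$, pass to the vacancy left by the box that fills it. We find that $\alpha$ misses a box of residue $i$, height less than $\theta$ and content greater than $u$. Thus $n(u)\ge1$. By (U), this determines $u$ among the vertices of height $\theta$. All other moving vertices are therefore strictly below $\theta$ in $\alpha$. Take $u_i=u$ and $k(i)=1+\#\{j:K_j(i)<\theta\}$, and define $u'_i$ by symmetry.
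\end{proof}

The \emph{depth} of the solution is $\max_ik(i)$. Lemma \ref{lem:top} and (U) give the following fact and its symmetric counterpart.
\begin{itemize}
\item[(W)] Suppose that the depth is at most $k$, where $k\geq1$. The $k$ lowest vertices of a residue class in $\alpha$ form a set $W$ of consecutive members of the class. On $(0,y)$ their heights are at most $K_k$. The other vertices are fixed on $(0,y)$. Those before $W$ have strictly decreasing heights greater than $K_k$, and those after $W$ have weakly increasing heights at least $K_k$.
\end{itemize}

\subsection{Standard Pairs Are Solutions}
The next lemma will be used both to fill panels and to empty them.

\begin{Lemma}\label{lem:sort}
Let $(\lambda,\mu)$ arise from a filling $R_0\le\dots\le R_k$ satisfying \textup{(F2)}, and suppose that $h_j\ge h_0$ for $j>k$. Let $z<y$ be irrational. Let $\tilde\nu$ be a partition that agrees with $\lambda$ in the rows $j<0$ and $j>k$, and whose rows $0,\dots,k$ have word $R_0$ and initial heights at most $h_0$. Form $\nu$ by writing $R_0,\dots,R_k$ in these rows in order of increasing initial $z$-height.

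Then in both $\nu$ and $\tilde\nu$ each hook with exactly one end in the panel is shallow. Moreover, $\nu$ is $z$-admissible if and only if $\tilde\nu$ is.
\end{Lemma}

\begin{proof}
Hooks with no end in the panel are the same in $\nu$ and $\tilde\nu$, with the same arms. What follows applies to both partitions.

If one panel row starts at a greater $z$-height than another, then its word is at least as large, so it has greater $z$-height at every offset. A hook between them therefore has $A>zt$ or $A+1<zt$.

There is no hook with its gap in a row $j<0$ and its bead in the panel, since $\lambda$ would then have one too. Finally, let $j>k$. In $\lambda$, row $j$ starts weakly above row $k$. The difference of their heights drops only at hooks, and these are shallow by (F2). So row $j$ is weakly above row $k$ of $\lambda$ throughout, and hence weakly above every panel row of $\nu$ and $\tilde\nu$. A hook from the panel to row $j$ thus has $A\ge yt>zt$.
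\end{proof}

\begin{Proposition}\label{prop:fill}
Let $(\tilde\lambda,\tilde\mu)$ be a solution of depth less than $k$. An allowed filling of level $k$ turns it into a solution $(\lambda,\mu)$ of depth at most $k$. At each offset, the panel rows give the $k+1$ lowest vertices of $\alpha$ and of $\beta$. The pairs $(h_j,R_j)$, $0\le j\le k$, are a rearrangement of the pairs $(h'_j,R_j)$.
\end{Proposition}

\begin{proof}
Let $(\tilde\nu^z)$ be the family of $\tilde\lambda$, and apply (W) with $k-1$ at any offset. If $W$ began in row $0$ or earlier, we would have $h_{k-1}\ge h_0$. If it began in row $2$ or later, we would have $h_1\ge h_k$. So $W$ consists of rows $1,\dots,k-1$. Hence on $(0,y)$ all other rows are fixed and the panel rows start at heights at most $h_0$. Also $h_j>h_0$ for $j<0$, and $h_j\ge h_0$ for $j>k$. The number of boxes of each residue is constant in the family, so the number of panel gaps on each runner is constant. It is $0$ or $k+1$, so all panel rows keep the word $R_0$.

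For $z<y$, form $\nu^z$ from $\tilde\nu^z$ as in Lemma \ref{lem:sort}. For $z>y$, make the symmetric definition. These partitions are $z$-admissible. At a rational $z\ne y$, the panel rows have the same multiset of initial $z$-heights on both sides, because the other rows are fixed. At $z=y$, this multiset is $K_1(x),\dots,K_{k+1}(x)$ on both sides. So $\nu^{z-}\sim_z\nu^{z+}$ in every case, and $(\nu^z)$ is a wall-crossing family.

If the filling is not trivial, then $R_0$ contains both a gap and a bead. So for $z$ near $0$ or $b$, the initial $z$-height of row $j$ increases with $j$ in the panel. Thus $\nu^{0+}=\lambda$ and $\nu^{b-}=\mu$. It follows that $\lambda$ is $b$-regular and $\mu=\lambda^{\M_b\Tr}$.

In both $\tilde\lambda$ and $\tilde\mu$ the rows outside the panel start at the heights $K_{k+2}(x),K_{k+3}(x),\dots$. Since $\tilde\lambda\sim\tilde\mu$, the sequence $h_0,\dots,h_k$ is a rearrangement of $h'_0,\dots,h'_k$. With (F1), this gives the last assertion and $\lambda\sim\mu$.

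In $\alpha$, the rows $j\ge k$ are weakly above all panel rows, as in the proof of Lemma \ref{lem:sort}. For $j<0$, the height of row $j$ minus that of a panel row cannot increase with the offset, by (F2), and it is positive at offset $d$. So the panel rows are the $k+1$ lowest. In an interior residue only rows $0,\dots,k-1$ can move on $(0,y)$, because row $k$ always has the greatest initial $z$-height. Hence $k(i)\le k$ for these residues. For the others $k(i)$ is unchanged.
\end{proof}

By Lemma \ref{lem:basic} and Proposition \ref{prop:fill}, a standard pair of level $k$ is a solution of depth at most $k$.

We need one more property of standard pairs, in order to recover (F1) later. Let $g_0,\dots,g_k$ be a rearrangement of $g'_0,\dots,g'_k$, and put
\[
F_m(q)=\sum_{j<m}\bigl(q^{g_j}-q^{g'_j}\bigr).
\]
If the sequences differ, let $j_1$ and $j_2$ be the first and last indices at which they do. Call the sequences \emph{coherent} if they are equal, or if the numbers $F_m(q)$, $j_1<m\le j_2$, are nonzero and of one sign for all large real $q$.

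\begin{Lemma}\label{lem:coherent}
Let $(\lambda,\mu)$ be standard of level $k_0$, and let $k\ge k_0$. In a residue class, let $w,w+b,\dots,w+kb$ and $w',w'-b,\dots,w'-kb$ be the $k+1$ lowest vertices of $\alpha$ and $\beta$ respectively. Then the sequences $g_j=H^\lambda(w+jb)$ and $g'_j=H^\mu(w'-jb)$ are coherent.
\end{Lemma}

\begin{proof}
They are rearrangements of each other, by (W) and $\lambda\sim\mu$. For $k>k_0$, passing from $k-1$ to $k$ adds the entry $K_{k+1}$ at the front or back of each sequence. By (W), it can be added at the front only if it exceeds all other entries. If it is added at the same end of both sequences, coherence is preserved. Otherwise $F_1,\dots,F_k$ all have the same leading term $\pm q^{K_{k+1}}$.

It remains to treat $k=k_0$, which we do by induction on the number of fillings. The case $k_0=0$ is trivial. The last filling does not affect the residues that are not interior. In particular $(h_j)$ and $(h'_j)$ are coherent. At an interior offset $s$, the sequences are obtained from these by adding $R_j(s)-ys/b$ to the $j$-th entries. By (F1), this multiplies the relevant $F_m$ by a common power of $q$.
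\end{proof}

\subsection{Finding a Panel}
Now let $(\lambda,\mu)$ be any solution. For $k\ge2$, a \emph{match of level $k$} is a pair of congruent vertices $(u,u')$ with $n(u)=n'(u')=k-1$. It satisfies $H^\alpha(u)=H^\beta(u')=K_k(u)$.

\begin{Lemma}\label{lem:match}
If there are matches of level $k$, then they are the pairs $(x+s,x'+s)$, $0\le s\le d$, for some $x,x'$ and some $d<b$. For $s\in\{0,d\}$ we have
\begin{equation}\label{eq:tie}
H^\alpha(x+s+kb)=H^\alpha(x+s),\qquad H^\beta(x'+s-kb)=H^\beta(x'+s).
\end{equation}
If the depth is at most $k$, then $k(i)<k$ for the residues $i$ of $x$ and $x+d$.
\end{Lemma}

\begin{proof}
The sets $U=\{u:n(u)=k-1\}$ and $U'=\{u:n'(u)=k-1\}$ are intervals, and each meets a residue class at most once. Let $(u,u')$ be a match, of height $h$.

We claim that $u'+1\in U'$ implies $u+1\in U$. If not, then $\Delta^\alpha_{k-1}$ increases from $u$ to $u+1$, so the edge $u+1$ is a bead of $\alpha$ and $H^\alpha(u+1)=h-y/b$. The earlier vertices in the class of $u+1$ are higher than this, because $H^\alpha(u-tb)>h$ for $t\geq1$. So fewer than $k-1$ vertices of the class are strictly below $h-y/b$. On the other hand, the $k$ vertices $u+1+jb$, $0\le j<k$, are strictly below $h+1-y/b$. But $H^\beta(u'+1)$ is one of these two numbers and has exactly $k-1$ vertices strictly below it. This contradiction proves the claim.

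By symmetry, $u-1\in U$ implies $u'-1\in U'$. So the matches form a single run, with $x=\min U$ and $x'+d=\max U'$.

Now take $(u,u')=(x+d,x'+d)$. Since $n'(u'+1)\ge k$, in $\beta$ the edge $u'+1$ is a gap, and the edge $u'+1-kb$ is a bead starting at a height $h^*\in[h,h+1)$. Suppose that $K_{k+1}(u)>h$. Then $h^*>h$, and $u$ is the only vertex of its class at height $h$ in $\alpha$. By Lemma \ref{lem:edges}, the edge $u+1$ is a gap of $\alpha$, and $\alpha$ has a vertex $v\equiv u$ of height $h^*$ followed by a bead. Thus $v$ is above $u$, while $v+1$ is below $u+1$. If $v>u$, this contradicts (R). If $v<u$, it contradicts (U), since $u+1+b$ is also below $u+1$. Hence $K_{k+1}(u)=h$, and (U) gives \eqref{eq:tie} for $s=d$.

Finally, suppose that the depth is at most $k$ and that $k(i)=k$ for the residue $i$ of $u'$. Then $u'=u'_i$, so $c(u')$ drops below $c^\beta(u')$ somewhere on $(y,b)$. The vertex $u'+1$ is fixed there, since it is not among the $k$ lowest of $\beta$. As the edge $u'+1$ is a gap of $\beta$, we obtain an increment of $c$ of at least $2$, which is impossible. The statements for $s=0$ follow by symmetry.
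\end{proof}

The following proposition is the main step of the proof.

\begin{Proposition}\label{prop:empty}
Suppose that $(\lambda,\mu)$ has depth at most $k$ and has matches of level $k$. Then the data $x,x',d$ of Lemma \ref{lem:match} define a panel of level $k$. The pair $(\lambda,\mu)$ is obtained from a solution $(\tilde\lambda,\tilde\mu)$ of depth less than $k$ by a filling of this panel that satisfies \textup{(F2)}. The two solutions have the same matches in every level $\ge k$.
\end{Proposition}

\begin{proof}
In $\alpha$, rows $1,\dots,k-1$ are strictly below row $0$, and rows $k,k+1,\dots$ are weakly above it and weakly increasing. The rows $j<0$ are strictly above row $k$ at offset $d$ by \eqref{eq:tie}, and hence at all offsets by (R). So rows $0,\dots,k$ are the $k+1$ lowest. By (W) and Lemma \ref{lem:match}, the rows $j<0$, the rows $j\ge k$ and the two end vertices of row $0$ are fixed on $(0,y)$.

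\smallskip
\emph{Step 1: no later row crosses row $0$.} For irrational $z<y$, let $n_s(z)$ be the number of $t\ge1$ with $\Delta_t(x+s)<zt$ in $\nu^z$. By (U) these $t$ are $1,\dots,n_s(z)$, and by (R) we have $n_0(z)\ge n_1(z)\ge\dots\ge n_d(z)$. For $s\in\{0,d\}$ put
\[
f_s(z)=\sum_{t\ge1}\max\bigl(0,\;H_z(x+s)-H_z(x+s+tb)\bigr),
\]
computed in $\nu^z$. Crossing a wall $z$ preserves the multiset of $z$-heights in the class, and it fixes $x+s$ and all earlier vertices of the class. Hence $f_s$ extends to a continuous piecewise linear function on $(0,y]$. It tends to $0$ as $z\to0$, and its slope is $1+2+\dots+n_s(z)$. Therefore
\begin{equation}\label{eq:integral}
\sum_{j<k}\bigl(K_k(x+s)-K_j(x+s)\bigr)=f_s(y)=\int_0^y\binom{n_s(z)+1}{2}\,dz .
\end{equation}
So the left-hand side is at least as large for $s=0$ as for $s=d$. The symmetric argument on $(y,b)$ concerns the same two numbers and gives the opposite inequality. The two integrals are thus equal, and $n_s(z)$ is independent of $s\in\{0,\dots,d\}$. Call it $m(z)$.

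\smallskip
\emph{Step 2: the words form a chain.} Let $R_j$ be the word of row $j$ of $\lambda$. We prove the following for all irrational $z<y$.
\begin{itemize}
\item[$(*)$] The rows $j>m(z)$ of $\nu^z$ are those of $\lambda$. We have $R_0\le\dots\le R_{m(z)}$, with equality at $d$. Rows $0,\dots,m(z)$ of $\nu^z$ carry these words in order of increasing initial $z$-height.
\end{itemize}
Near $0$ we have $\nu^z=\lambda$. If $m=m(z)>0$ there, then $\Delta_m(x)=\Delta_m(x+d)=0$, so rows $0,\dots,m$ consist of beads. Thus $(*)$ holds near $0$. It can only cease to hold at one of the finitely many rational $z$ that are walls, or at which $m$ or the order of the rows changes. Take such a $z$, assume $(*)$ just before it, and put $m=m(z-)$ and $m'=m(z+)$. In the next two paragraphs, heights are $z$-heights.

At each offset, the rows $j\ge0$ have the same multiset of heights in $\nu^{z-}$ and $\nu^{z+}$. At offsets $0$ and $d$, where row $0$ is fixed, $m$ of the other rows are strictly below it and $m'$ are weakly below it. So $m\le m'$. By (U), for $j>m'$ row $j$ has the $(j+1)$-st smallest height at every offset in both partitions, so it does not change. In $\nu^{z-}$, the rows $0,m+1,\dots,m'$ are weakly increasing and have equal heights at both ends. Row $0$ carries $R_m$, so $R_m\le\dots\le R_{m'}$, with equality at $d$.

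Group the rows $0,\dots,m'$ of $\nu^{z-}$ by initial height. A row that starts higher has a word at least as large, so rows in different groups never have equal heights at the same offset. By Lemma \ref{lem:edges}, rows $0,\dots,m'$ of $\nu^{z+}$ use the same types of edges. Hence each of them follows the edges of a single group. Two rows following the same group have equal heights at offset $d$, so by (R) the earlier one is weakly above the later one throughout. They therefore carry the words of that group, with larger words in earlier rows. This is the order of initial heights just after $z$, so $(*)$ persists.

Just before $y$ we have $m(z)=k-1$. Row $k$ is fixed and lies weakly above row $0$ of $\alpha$, with equality at both ends by \eqref{eq:tie}. So $R_{k-1}\le R_k$, with equality at $d$, and $h_k=h_0$. For $0<j<k$, the argument above shows that $\Delta_j^\lambda(x)=zj$ for some $z\in[0,y)$, so $h_j<h_0$. For every irrational $z<y$, rows $0,\dots,k$ of $\nu^z$ carry $R_0,\dots,R_k$ in order of initial $z$-height.

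In particular, $R_j$ is the word of the path $K_{j+1}$ over $[x,x+d]$. By symmetry, it is also the word of row $j$ of $\mu$. So we have a panel, and $(\lambda,\mu)$ is a filling of the pair $(\tilde\lambda,\tilde\mu)$ in which all panel rows carry $R_0$.

\smallskip
\emph{Step 3: condition \textup{(F2)}.} By (W), the rows $j>k$ of $\lambda$ are weakly above its panel rows, so hooks from the panel to these rows are shallow. Suppose that the $s$-th edge is a gap in some row $j<0$ and a bead in some word $R_p$. Then each $\nu^z$, $z<y$, has a hook from that gap to the row carrying $R_p$. For this hook, $A-zt$ is the $(p+1)$-st smallest $z$-height of the panel at offset $s$, minus the $z$-height of a fixed vertex. It is therefore continuous in $z$. It is positive near $0$ because $\lambda$ is $b$-regular, and negative at $y$ by the first paragraph of the proof. So it lies in $(-1,0)$ for some irrational $z$, contradicting admissibility. The condition on $\mu$ follows by symmetry.

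\smallskip
\emph{Step 4: emptying the panel.} Write $R_0$ in all panel rows of every $\nu^z$. By Lemma \ref{lem:sort}, the resulting partitions are admissible. The multiset of initial $z$-heights of the panel is the same on the two sides of any rational $z$, so we obtain a wall-crossing family from $\tilde\lambda$ to $\tilde\mu$. In both $\lambda$ and $\mu$, the rows outside the panel have heights $K_{k+2},K_{k+3},\dots$. Hence $h_0,\dots,h_k$ is a rearrangement of $h'_0,\dots,h'_k$, and $\tilde\lambda\sim\tilde\mu$.

In an interior residue only rows $1,\dots,k-1$ now move, so $k(i)<k$. In any other residue $k(i)$ is unchanged. It cannot equal $k$, since $(u_i,u'_i)$ would then be a match of level $k$, contrary to Lemma \ref{lem:match}. So the new depth is less than $k$. Finally, emptying the panel does not change $n$ or $n'$ on the rows $j\le0$, and on the rows $j>0$ they remain less than $k-1$. So the matches of level $\ge k$ are unchanged.
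\end{proof}

We call the panels given by Proposition \ref{prop:empty} the \emph{outer panels} of the solution. For large $k$ they have $d=0$, because $U$ then lies among the beads of $\alpha$ on the far left and $U'$ among the gaps of $\beta$ on the far right. Define the \emph{rank} of a solution to be the largest level of an outer panel that is not flat, or $0$ if there is none. If the depth is $k>0$, then there is a match of level $k$ by Lemma \ref{lem:top}. Its panel is not flat, since emptying it lowers the depth. Thus the rank is at least the depth.

\begin{Lemma}\label{lem:rank0}
A solution of rank $0$ is a basic pair.
\end{Lemma}

\begin{proof}
The depth is $0$, so $\alpha=\lambda$, $\beta=\mu$, and every match lies in a flat outer panel. Since $\lambda$ is $z$-admissible for all irrational $z<y$, its hooks are shallow. Likewise the hooks of $\mu$ are steep.

First let $y\notin\Z$, and suppose that $\lambda\ne\mu$. By Theorem \ref{thm:MB}, $\lambda$ has a hook $(u,u+tb)$ with $A=yt$, and $t\ge2$. Consecutive vertices of a class never have equal heights. So by (U), exactly two vertices of the class have the height of $u$, and $t-1$ are lower. The same is true in $\mu$, so $u$ belongs to a match of level $t$. As $H(u-1+tb)>H(u-1)$, we also have $n(u-1)=t-1$. Hence the gap $u$ and the bead $u+tb$ lie in rows $0$ and $t$ of an outer panel, contradicting flatness. So $\lambda=\mu$. No hook is both shallow and steep, so this partition is a $b$-core.

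Now let $y\in\Z$. Put $P=\min\{u:\Delta_1^\lambda(u)\ge y\}$ and $Q=\max\{u:\Delta_1^\mu(u)\le y\}$, so that $P\le Q$ by Lemma \ref{lem:down}. By (R), the loop $\ell_0=K_1$ agrees with $H^\lambda$ on $[P,P+b]$ and with $H^\mu$ on $[Q,Q+b]$. Define a partition $\kappa$ by
\[
H^\kappa(u)=\begin{cases}H^\lambda(u)&u\le P,\\ \ell_0(u)&P\le u\le Q+b,\\ H^\mu(u)&u\ge Q+b.\end{cases}
\]
Then $\Delta_1^\kappa=y$ exactly on $[P,Q]$. A descent of $\Delta_1^\kappa$ would give a steep hook of $\lambda$ or a shallow hook of $\mu$. So $\kappa$ is a $b$-core.

Let $m=\lfloor(Q+b-P)/b\rfloor$, and delete the edges $P+1,\dots,P+mb$ from $\kappa$. We claim that the remaining types occur in $\lambda$ with at least the same multiplicities. They come from three families: the edges $u\le P$ of $\lambda$, fewer than $b$ consecutive edges of $\ell_0$, and the edges $u'>Q+b$ of $\mu$. Each family consists of distinct types, all of which occur in $\lambda$. Edges of the first family start strictly above $\ell_0$, and those of the third end strictly above it. So only these two families can share a type.

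Suppose that such edges $u$ and $u'$ have the same type. Let $r\ge1$ and $r'$ be the numbers of vertices strictly below its start and its end, in their respective classes. Then
\[
r=n(u-1)\ge n(u)=r'=n'(u')\ge n'(u'-1)=r.
\]
So $(u-1,u'-1)$ and $(u,u')$ are matches of level $r+1$. Their panel is flat, so its last row contains a second edge of $\lambda$ of this type. This proves the claim.

Identify vertices of equal residue and height. Over a large interval $[-M,M]$, the path $\lambda$ and the shortened path $\kappa$ have the same endpoints, and outside it they agree. Removing the edges of the second from those of the first therefore leaves $mb$ edges, with equally many entering and leaving each point. Sorted by height, they form loops $\ell_1\le\dots\le\ell_m$, all weakly above $\ell_0=K_1$.

The heights of $\lambda$ agree with those of $\kappa$ up to $P$, and increase weakly in each class from $P$ on. So $\lambda$, and by symmetry $\mu$, is obtained from $\kappa$ and these loops as in Definition \ref{def:basic}. Each bead of $\ell_j$ has the type of a bead of $\lambda$ after $P$, so (L1) holds because the hooks of $\lambda$ are shallow. Condition (L2) is symmetric.
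\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) We have seen that standard pairs are solutions. We prove by induction on $k$ that a solution $(\lambda,\mu)$ of rank $k$ is standard of level $k$. The case $k=0$ is Lemma \ref{lem:rank0}.

Let $k>0$, and let $(\tilde\lambda,\tilde\mu)$ be given by Proposition \ref{prop:empty}. It has the same outer panels in levels $\ge k$, and the one of level $k$ is now flat. An outer panel of level $k'>k$ is flat in $(\lambda,\mu)$. On any runner that it shares with the panel of level $k$, it contains all the edges of that panel, since its rows are the $k'+1$ lowest. So emptying the panel of level $k$ changes no bead or gap on such a runner, and the panel of level $k'$ stays flat. Hence $(\tilde\lambda,\tilde\mu)$ has rank less than $k$. By induction it is standard of level less than $k$.

It remains to check (F1). By Lemma \ref{lem:coherent}, the sequences $h_0,\dots,h_k$ and $h'_0,\dots,h'_k$ are coherent. At each offset $s$, the rows outside the panel have the same multiset of heights in $\lambda$ and $\mu$. So $\lambda\sim\mu$ and summation by parts give
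\[
0=\sum_{j=0}^kq^{R_j(s)}\bigl(q^{h_j}-q^{h'_j}\bigr)=\sum_{m=1}^kF_m(q)\bigl(q^{R_{m-1}(s)}-q^{R_m(s)}\bigr).
\]
If the two sequences are equal, (F1) is vacuous. Otherwise $F_m=0$ outside the range $j_1<m\le j_2$, and for large $q$ the nonzero terms on the right all have one sign. So every term vanishes. This gives $R_{j_1}=\dots=R_{j_2}$, which is (F1).

(2) A hook has leg $ta$ exactly when $A=yt-1$. By part (1) and Theorem \ref{thm:MB}, it suffices to show that in a standard pair the number of hooks of $\lambda$ with $A=yt-1$ equals the number of hooks of $\mu$ with $A=yt$.

For a basic pair both numbers are $0$. Consider an allowed filling. Hooks with no end in the panel are unchanged. Hooks with exactly one end in it are not counted, before or after the filling, by Lemma \ref{lem:sort}. A flat panel contains no hook. So we only have to count hooks between two panel rows with distinct words $R\le R'$.

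By Proposition \ref{prop:fill}, the panel rows of $\lambda$ and $\mu$ can be paired so as to preserve initial heights and words. Let $D(s)$ be the height of the row with word $R'$ minus that of the row with word $R$. In $\lambda$ the row with word $R'$ is the later one, and the hooks to be counted are the steps of $D$ from $0$ to $-1$. In $\mu$ it is the earlier one, and they are the steps of $D$ from $-1$ to $0$. Since $D(0)=D(d)$, the two counts agree.
\end{proof}

\section{Consequences}

\begin{Remark}\label{rem:WY}
Suppose that $a$ is an integer and $\lambda$ is valid. Then $\mu=\lambda^{\Cr_{a,b}}$ has no shallow hook. Indeed, sliding the hand of a shallow hook of length $tb$ down its ladder by $t$ steps would reach a box outside $\mu$. If all hooks of $\lambda$ are shallow, then $\lambda$ and $\mu$ form a wall-crossing family with no wall other than $y$. So the partitions in the theorem of Wang and Yue all give solutions of depth $0$. The solution in Example \ref{ex:panel} has positive depth.
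\end{Remark}

The results of \cite{BOX,F1,WY} are phrased in terms of the arms and legs of hooks. No description of that kind exists for all solutions of \eqref{eq:main}.

\begin{Proposition}
Whether $\lambda^{\M_b\Tr}=\lambda^{\Cr_{a,b}}$ is not determined by $a$, $b$ and the multiset of pairs \textup{(arm, leg)} of the hooks of $\lambda$ of length divisible by $b$, even if all these hooks are shallow.
\end{Proposition}

\begin{proof}
Let $b=3$ and $a=2$. For both $(4,3,1)$ and $(4,2,1)$ the pairs are $(1,1)$ and $(3,2)$. Both maps send $(4,3,1)$ to $(2,1^6)$. However, $(4,2,1)^{\M_3\Tr}=(3,2,1,1)$, while $(4,2,1)^{\Cr_{2,3}}=(4,1,1,1)$.
\end{proof}

The classification also separates integer slopes from all the others.

\begin{Corollary}
Let $S_{a,b}(N)$ be the number of $b$-regular partitions of size at most $N$ that satisfy \eqref{eq:main}. There are constants $C,\gamma>0$, depending only on $b$, such that for all large $N$,
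\[
S_{a,b}(N)\le N^{C}\quad\text{if }a\notin\Z,\qquad S_{a,b}(N)\ge e^{\gamma\sqrt N}\quad\text{if }a\in\Z.
\]
\end{Corollary}

\begin{proof}
After a nontrivial filling, at least two runners carry both beads and gaps inside the panel. A flat panel of higher level cannot use these runners, since by Proposition \ref{prop:fill} it would contain those beads and gaps. So for any $a$, a standard pair involves at most $b/2$ nontrivial fillings.

Each row of a nontrivially filled panel contains a bead and a gap, so the panel lies in $[-N-b,N+b]$. A chain of words is determined by the multiplicities of at most $2^b$ words. Hence there are polynomially many choices for each filling. There are also polynomially many $b$-cores of size at most $N$, since a core is determined by the last bead on each runner. This proves the first bound.

For integer $a$, take the $b$-core $\kappa=\bigl((my)^a,\dots,(2y)^a,y^a\bigr)$, where exponents denote multiplicities. Here $Q-P=mb$, and conditions (L1) and (L2) are vacuous. The loops $\ell_j=\ell_0+\pi_j$ with integers $0\le\pi_1\le\dots\le\pi_m\le m$ give $\binom{2m}{m}$ distinct basic pairs of size $O(m^2)$. Their first members have only shallow hooks, so they satisfy \eqref{eq:main}.
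\end{proof}

\end{document}
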